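# Divergent Compressibility and Superclimb of Generic Grain Boundaries in Solid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a grain boundary between two insulating ⁴He crystals is compressible at zero temperature, at every chemical potential, unless its geometry belongs to an explicit list of special cases. The list has dimension at most two in the five-dimensional space of geometries. It contains all the insulating boundaries reported by Pollet *et al.* [Phys. Rev. Lett. **98**, 135301 (2007)]. For every other boundary the compressibility per unit area is at least $n^2w/C$, where $n$ is the density, $w$ is the distance at which the grains are held, and $C$ is independent of $w$. A generic boundary is therefore never a Mott insulator, and a superfluid one is not an ordinary two-dimensional superfluid. In its equilibrium hydrodynamics, sound is replaced by a superclimbing mode with $\omega\propto q^{3/2}$.

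---

The ideal hcp ⁴He crystal is an insulator [1], and grain boundaries were among the first defects proposed to carry superflow through it [2]. Pollet *et al.* [3] found by path-integral Monte Carlo that randomly oriented boundaries are superfluid below about 0.5 K, while a few special ones are insulating. The difference was later related to the closing of the vacancy gap by local strain [4]. These studies concern individual finite samples and give no criterion for which orientations are special.

The nature of the superfluid is a second question. An edge dislocation with a superfluid core can *superclimb*: it takes in atoms by extending an atomic plane, so its compressibility diverges [5]. This explains the syringe effect [6] and defines the class of transverse quantum fluids [7]. Superclimb requires that the lattice fail to pin the defect, which is not automatic at $T=0$ [5]. Kuklov *et al.* [8] argued that tilted dislocations escape pinning, and raised the possibility that a grain boundary does so too. To our knowledge this possibility has not been settled.

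In this Letter we address both questions. We list the geometries for which a boundary can be incompressible. For all other geometries we prove, in the thermodynamic limit and for the full interacting Hamiltonian, a lower bound on the compressibility that diverges as the grains are set free. We then derive the hydrodynamics that this bound imposes on a superfluid boundary. Superfluidity itself is not proved here; for that we rely on Ref. [3].

Several ingredients are known. The hidden translation symmetry of irrational boundaries is part of bicrystallography [9]. For noninteracting particles, the force on a boundary is quantized [10], and gaps fill with spectrum at small-angle boundaries and irrational cuts [11]. Our argument is related to these results, to Thouless pumping, and to Oshikawa's commensurability theorem [12]. What is new is the many-body bound, its divergence, the classification of the exceptions, and the resulting dynamics.

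We work at $T=0$ with

$$H=\sum_j\frac{p_j^2}{2m}+\sum_{i<j}v(\mathbf r_i-\mathbf r_j)+\sum_jU_b(\mathbf r_j).\tag{1}$$

Lengths are in units of the interatomic distance. The pair potential is twice continuously differentiable, with $|\partial^kv|\le{\rm const}\,(1+r)^{-6-k}$ for $k=0,1,2$, and is otherwise arbitrary. The orientations of the grains are held by the field

$$U_b(\mathbf r)=\chi(-z)V_1(\mathbf r-\mathbf b_1)+\chi(z)V_2(\mathbf r-\mathbf b_2).\tag{2}$$

Here $V_1$ and $V_2$ are rotated copies of a bounded periodic potential, with Bravais lattices $\Lambda_1,\Lambda_2$ and offsets $b=(\mathbf b_1,\mathbf b_2)$. The function $\chi$ is a fixed smooth function of $z/w$, with $w\ge1$. It equals 0 for $z\le w$ and 1 for $z\ge2w$. The field plays the role of the pinned atoms of Ref. [3]. In the slab $|z|<w$ the helium is free to form any boundary structure.

Let $n$ and $e_0$ be the number and energy densities of the bulk crystal in the field. We consider states of the infinite system whose number, kinetic-energy and pair densities are bounded and have averages over the planes $z={\rm const}$. Write $\rho(z)$ and $e(z)$ for the planar averages of the number and energy densities. We call such a state a *boundary state* if two conditions hold. First, the means of $\rho$ and $e$ over slabs $x_1Z<\pm z<x_2Z$ tend to $n$ and $e_0$ as $Z\to\infty$. Second, the excesses

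$$\Gamma=\lim_{Z\to\infty}\int f(z/Z)\,[\rho(z)-n]\,dz,\qquad E=\lim_{Z\to\infty}\int f(z/Z)\,[e(z)-e_0]\,dz\tag{3}$$

exist, where $f$ is a fixed smooth cutoff of compact support, equal to 1 near the origin. The boundary tension is

$$\gamma(\mu,b)=\inf\,(E-\mu\Gamma),\tag{4}$$

with the infimum taken over boundary states. It is concave in $\mu$. We make two assumptions, neither of which concerns the orientation.

**(A)** The bulk is insulating and the boundary has a ground state. That is, for $\mu$ in an open interval $I$, the values $n$ and $e_0$ do not depend on $\mu$, and the infimum (4) is finite and attained.

**(B)** The number, kinetic-energy and pair densities of these ground states are bounded uniformly in $\mu$ and $w$.

The bulk pressure is then $p(\mu)=n\mu-e_0$. We write $\Gamma(\mu)$ for the excess number in a ground state. The compressibility of the boundary is $d\Gamma/d\mu$, and a Mott insulator is a boundary for which $\Gamma(\mu)$ has a plateau [13].

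*Special and generic boundaries.* Shifting an offset by a lattice vector leaves $H$ unchanged. Shifting both offsets by the same vector $\mathbf a\perp\hat z$ only slides the system along the boundary. Hence

$$\gamma(\mu,b+t)=\gamma(\mu,b)\quad\text{for }t\in\mathcal T_0=\{(\mathbf R_1+\mathbf a,\ \mathbf R_2+\mathbf a):\ \mathbf R_i\in\Lambda_i,\ \mathbf a\perp\hat z\}.\tag{5}$$

Let $M$ be the set of pairs of reciprocal lattice vectors that match in the plane of the boundary,

$$M=\{(\mathbf Q_1,\mathbf Q_2)\in\Lambda_1^*\times\Lambda_2^*:\ \mathbf Q_{1\parallel}=\mathbf Q_{2\parallel}\}.\tag{6}$$

These pairs label the characters $\exp[i(\mathbf Q_1\cdot\mathbf t_1-\mathbf Q_2\cdot\mathbf t_2)]$ that equal 1 on $\mathcal T_0$. By Kronecker's theorem, the closure of a subgroup of $\mathbb R^d$ is the set on which all such characters equal 1. The closure $\mathcal T$ of $\mathcal T_0$ therefore contains the linear space

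$$\mathcal V=\{t:\ \mathbf Q_1\cdot\mathbf t_1=\mathbf Q_2\cdot\mathbf t_2\ \text{ for all }(\mathbf Q_1,\mathbf Q_2)\in M\}.\tag{7}$$

A shift $t=(\mathbf t_1,\mathbf t_2)$ moves the grains apart by $s(t)=t_{2z}-t_{1z}$. We call the geometry *special* if $s$ vanishes on all of $\mathcal V$, and *generic* otherwise. By linear algebra, it is special exactly when

$$(\hat z,\hat z)\in{\rm span}_{\mathbb R}\,M.\tag{8}$$

**Classification.** *A geometry is special if and only if one of the following holds.*

*(i) The boundary plane is a lattice plane of both crystals.*

*(ii) There are a subspace $P\ni\hat z$ of dimension 2 or 3 and a vector $\boldsymbol\beta\perp\hat z$ such that the shear $\mathbf k\mapsto\mathbf k+(\boldsymbol\beta\cdot\mathbf k)\hat z$ maps a sublattice of $\Lambda_1^*$ spanning $P$ into $\Lambda_2^*$.*

*The special geometries form a countable union of sets of dimension at most two. Almost every geometry has $M=\{0\}$.*

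The proof is in the Appendix. Case (ii) with $\boldsymbol\beta=0$ and $P=\mathbb R^3$ is a coincidence misorientation with an arbitrary boundary plane.

All the insulating examples of Ref. [3] are on this list. Stacking faults and the periodic tilt boundary are of type (i). The boundary between a crystallite and its own periodic image has $\Lambda_1=\Lambda_2$ and is of type (ii). We do not claim that every special boundary is insulating.

*Compressibility of grain boundaries.* The idea is to push the grains together. This draws atoms from the bulk into the boundary at an elastic cost. For a generic geometry, sliding the compressed state along the boundary brings both lattices back into register with the original field. We thus obtain a trial state for the original problem with a larger $\Gamma$.

Let $g$ be a fixed smooth function of $z/w$ that rises from 0 at $z=-w/2$ to 1 at $z=w/2$, with $0\le g'\le2/w$. For $|\mathbf t_i|<w/8$, move every atom of a ground state according to

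$$\mathbf r\mapsto\mathbf r+\mathbf t_1+(\mathbf t_2-\mathbf t_1)\,g(z).\tag{9}$$

The result is a boundary state for the offsets $b+t$. As shown in the Appendix, its excesses are

$$\Gamma_t=\Gamma-ns,\qquad E_t=E-e_0s+W(t),\tag{10}$$

where $W(t)$ is the change in the energy of the atoms per unit area. The function $W$ is twice continuously differentiable, $W(0)=0$, and its second derivatives are $O(1/w)$.

Use this state in Eq. (4) at the chemical potential $\mu+\delta\in I$. For $t\in\mathcal T_0$, the invariance (5) gives

$$\gamma(\mu+\delta)\le\gamma(\mu)-\delta\,\Gamma(\mu)+[\,p(\mu)+n\delta\,]\,s(t)+W(t),\tag{11}$$

with all tensions taken at the same offsets $b$. The right side is continuous in $t$. Hence Eq. (11) holds for every $t\in\mathcal T$ with $|\mathbf t_i|<w/8$.

**Theorem.** *Assume (A) and (B), and let the geometry be generic. Choose $\hat t\in\mathcal V$ with $s(\hat t)=1$, and let $K>0$ be an upper bound on $d^2W(s\hat t)/ds^2$ at $s=0$ for all $\mu\in I$. Then:*

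*(a) $\nabla W(0)\cdot t=-p(\mu)\,s(t)$ for every $t\in\mathcal V$.*

*(b) For all $\mu_1<\mu_2$ in $I$,*

$$\frac{\Gamma(\mu_2)-\Gamma(\mu_1)}{\mu_2-\mu_1}\ \ge\ \frac{n^2}{K}.\tag{12}$$

*One may take $K=C/w$, with $C$ independent of $w$.*

*Proof.* At $\delta=0$, Eq. (11) says that $W(t)+p\,s(t)$ is nonnegative near the origin of $\mathcal V$. It vanishes at the origin, which gives (a).

Take $K'>K$. By (a) and Taylor's theorem, $W(s\hat t)<-ps+K's^2/2$ for small $s\ne0$. Insert this in Eq. (11) and choose $s=-n\delta/K'$. For small $\delta\neq0$,

$$\gamma(\mu+\delta)<\gamma(\mu)-\delta\,\Gamma(\mu)-\frac{n^2\delta^2}{2K'}.\tag{13}$$

The continuous function $F(\mu)=\gamma(\mu)+n^2\mu^2/2K'$ thus obeys $F(\mu+\delta)+F(\mu-\delta)<2F(\mu)$ at every $\mu$, for small $\delta\neq0$. If $F$ fell below one of its chords, the difference would have an interior minimum, where this inequality fails. So $F$ is concave.

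By Eq. (13), $-\Gamma(\mu)+n^2\mu/K'$ is the slope of a supporting line of $F$ at $\mu$. It is therefore nonincreasing. Letting $K'\to K$ gives (b). The estimate $K\le C/w$ is derived in the Appendix. ∎

The bound holds on every interval, however short. It therefore excludes plateaus, and also any staircase of first-order jumps between incompressible structures. It diverges as the holding field is withdrawn. The constant $K$ is bounded in terms of equal-time averages, which a simulation can measure; see Eq. (A2).

Part (a) is a force balance. When $M=\{0\}$, all shifts belong to $\mathcal V$. The lateral shifts show that the mean shear stress on the boundary vanishes. The normal shifts show that the pressure on it is $n\mu-e_0$, up to a term proportional to the holding field. These are the conditions that Herring used for boundaries in high-temperature creep [14]. Here they hold in the ground state.

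Equation (11) also constrains special boundaries. Suppose that $\Gamma$ is constant on $[\mu-\delta,\mu+\delta]$, so that $\gamma$ is linear there. Take $t\in\mathcal T$ with $s(t)<0$ and add the inequalities for $(\delta,t)$ and $(-\delta,-t)$. The plateau width $\Delta\mu=2\delta$ obeys

$$\Delta\mu\le\frac{W(t)+W(-t)}{n\,|s(t)|}.\tag{14}$$

As an example, let the two lattices be mirror images in the boundary plane. If this is a lattice plane with spacing $d<w/8$, then $(d\hat z,-d\hat z)\in\mathcal T_0$, and $\Delta\mu\le2Cd/nw$. The plateau thus closes at least as fast as the inverse area of the boundary unit cell. If it is not a lattice plane, the geometry is generic (see the Appendix). Symmetric tilt boundaries at such angles may well carry no supercurrent, but they are compressible.

*Superclimb of grain boundaries.* Now let $M=\{0\}$ and $w\to\infty$, and suppose that the boundary is superfluid. We also suppose that slow, long-wavelength motions keep it in local equilibrium. What follows is a derivation within superfluid hydrodynamics under these two conditions.

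The fields are the displacements $\mathbf u^\pm$ of the two grains and the phase $\varphi$ on the boundary, with $\delta\mu=-\hbar\dot\varphi$. An opening $s=u_z^+-u_z^-$ at $z=0$ takes up $ns$ atoms per unit area. The quadratic Lagrangian is

$$L=\sum_\pm\int_{\pm z>0}\!d^3r\,\Big[\frac{mn}{2}(\dot{\mathbf u}^\pm)^2-\frac12\lambda^\pm_{ijkl}u^\pm_{ij}u^\pm_{kl}\Big]+\int\! d^2r\,\Big[ns\,\delta\mu+\frac{\kappa_0}{2}\delta\mu^2-\frac{k}{2}s^2-\frac{\hbar^2}{2m}\nabla\varphi\cdot n_s\nabla\varphi\Big].\tag{15}$$

Here $\lambda^\pm$ are the elastic tensors and $u_{ij}^\pm$ the strains. The tensor $n_s$ is the areal superfluid density, $\kappa_0$ is the compressibility at fixed opening, and $k$ describes pinning by the lattice.

For grains held at a distance $w$, Eq. (15) gives the uniform compressibility $\kappa_0+n^2/[k+O(1/w)]$. This stays bounded as $w\to\infty$ unless $k=0$. The Theorem therefore forces

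$$k=0.\tag{16}$$

A pinning term for sliding would produce a shear stress under a lateral shift. It is excluded by part (a) and has been left out.

Varying $\mathbf u^\pm$ shows that each face carries the normal load $n\,\delta\mu$ and no shear load. For a wave with wave vector $\mathbf q$ and phase velocity $c=\omega/q$, the opening is then $s=y(c)\,n\,\delta\mu/q$. Here $y=y_++y_-$ is the sum of the normal surface compliances of the two grains, defined in the Appendix. Varying $\varphi$ gives the continuity equation

$$n\dot s+\kappa_0\,\delta\dot\mu+\frac{\hbar}{m}\nabla\cdot n_s\nabla\varphi=0.\tag{17}$$

With $n_s$ now denoting the component along $\mathbf q$, the two relations combine to

$$c^2\,[\,n^2y(c)+\kappa_0q\,]=\frac{n_sq}{m}.\tag{18}$$

Below the smaller Rayleigh velocity of the two faces, $y(c)$ is positive and increasing. For small $q$, Eq. (18) therefore has exactly one root in that range:

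$$\omega=\alpha\,q^{3/2}\,[1+O(q)],\qquad\alpha^2=\frac{n_s}{m\,n^2\,y(0)}.\tag{19}$$

This holds for arbitrary elastic anisotropy and does not involve $\kappa_0$. The mode is slower than all elastic waves of the grains, so it is bound to the boundary. Any $k>0$ would have given ordinary sound instead, with $mc^2=n_s/(\kappa_0+n^2/k)$. The boundary is thus a two-dimensional counterpart of the superclimbing dislocation, whose spectrum is quadratic [5,7].

For isotropic grains with shear modulus $G$ and Poisson ratio $\nu$, one has $y(0)=2(1-\nu)/G$. Equation (19) then coincides with Krauklis's law for a crack filled with an inviscid fluid [15], of density $mn$ and thickness $n_s/n$. Reference [3] gave evidence that the boundary is not a crack. At long wavelengths it nevertheless moves like one, and this does not require closeness to melting.

For an estimate, take $n=0.0287\,$Å$^{-3}$ and $T_c=0.5\,$K [3]. The Nelson–Kosterlitz relation [16] gives $n_s=2mk_BT_c/\pi\hbar^2\approx0.026\,$Å$^{-2}$, so $n_s/n\approx0.9\,$Å. With $G\approx13\,$MPa and $\nu\approx0.3$ [17], a wavelength of 1 mm corresponds to about 170 Hz. The phase velocity is about 0.2 m/s, against 260 m/s for transverse sound.

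Two further consequences follow. First, the thermal energy of the mode per unit area is

$$\frac{k_BT}{3\pi}\Big(\frac{k_BT}{\hbar\alpha}\Big)^{4/3}\int_0^\infty\frac{x^{4/3}\,dx}{e^x-1},$$

with $\alpha^{-4/3}$ averaged over directions. Its heat capacity is $0.42\,k_B(k_BT/\hbar\alpha)^{4/3}$, in place of the $T^2$ law of an ordinary film.

Second, a slow superflow $\mathbf v_0$ does not destabilize the long waves, although $\omega/q\to0$. By the symmetry (5), $n_s$ does not depend on $s$. The flow therefore couples to the wave only through terms of the form $\delta\mu\,\mathbf v_0\cdot\nabla\varphi$. (The strain at the boundary is itself proportional to $\delta\mu$.) Since the compressibility is $n^2y/q$, these terms shift the frequency by $O(v_0q^2)$, which is small compared with $q^{3/2}$. The same mechanism operates in transverse quantum fluids [7].

In summary, a Mott-insulating grain boundary requires one of the geometries (i) and (ii). Every other boundary has an equilibrium compressibility of at least $n^2w/C$ at $T=0$. If a randomly oriented boundary is superfluid and stays in equilibrium, it superclimbs, with the spectrum (19).

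Symmetry alone cannot decide whether a generic boundary is superfluid, nor give its $T_c$. The Theorem applies equally to *para*-hydrogen, where Ref. [3] found no superfluidity; generic boundaries there must be compressible insulators. The Theorem also says nothing about relaxation times. Impurities or frozen structure could restore an effective $k$ at finite frequency. Measuring the exponent $3/2$ in a single bicrystal would test this, and the prefactor would give the superfluid density of an individual boundary.

## APPENDIX: GEOMETRY AND ENERGETICS OF THE BOUNDARY

### Classification of the special geometries

Let $S={\rm span}_{\mathbb R}M$. Every $(\mathbf k_1,\mathbf k_2)\in S$ has $\mathbf k_{1\parallel}=\mathbf k_{2\parallel}$. Suppose that $(\hat z,\hat z)\in S$.

Assume first that $S$ contains a nonzero vector of the form $(\mathbf k,0)$ or $(0,\mathbf k)$. Then $\mathbf k$ is parallel to $\hat z$, so $S$ contains both $(\hat z,0)$ and $(0,\hat z)$. The line $S\cap(\mathbb R^3\times\{0\})$ is the intersection of two subspaces spanned by vectors of $\Lambda_1^*\times\Lambda_2^*$. It therefore contains a nonzero lattice vector. Hence $\hat z$ is parallel to a vector of $\Lambda_1^*$, and likewise to a vector of $\Lambda_2^*$. This is case (i).

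Otherwise $S$ is the graph of a linear map $A$ on its first projection $P$, with $\hat z\in P$ and $A\hat z=\hat z$. Since $A\mathbf k-\mathbf k$ is parallel to $\hat z$, we have $A\mathbf k=\mathbf k+(\boldsymbol\beta\cdot\mathbf k)\hat z$ with $\boldsymbol\beta\perp\hat z$. The first projection of $M$ is a sublattice spanning $P$, and $A$ maps it into $\Lambda_2^*$. If $\dim P=1$, this is again case (i). If not, it is case (ii).

Conversely, in case (i) the space $S$ contains $(\hat z,0)$ and $(0,\hat z)$. In case (ii) it contains the graph of the shear. Equation (8) follows in both cases.

In case (i) there are countably many pairs of lattice planes, each with one free twist angle. In case (ii) there are countably many choices of $P$ and $A$ in the crystal frames. Given these, the direction of the normal in crystal 1 has at most two parameters. Its image under $A$ is the normal in crystal 2. Any $\mathbf k\in P$ not parallel to the normal then fixes the twist, through $(A\mathbf k)_\parallel=\mathbf k_\parallel$. The dimension is thus at most two.

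For each nonzero pair $(\mathbf Q_1,\mathbf Q_2)$, the condition in Eq. (6) defines a set of geometries of measure zero. There are countably many pairs, so $M=\{0\}$ almost always.

For mirror-related lattices, $S$ contains the graph of the reflection, and hence $(\hat z,-\hat z)$. Equation (8) then implies $(\hat z,0)\in S$. Such a boundary is therefore special only in case (i).

### Energy of the deformed state

Put $\boldsymbol\tau=\mathbf t_2-\mathbf t_1$. The map (9), which we call $\Phi$, has Jacobian $J=1+\tau_zg'\ge1/2$. It acts on the Bose field by the canonical transformation $\psi_t(\Phi(\mathbf r))=J^{-1/2}\psi(\mathbf r)$.

Let angular brackets denote planar averages in the original state, and define:

- $\theta(z)=\langle\partial_z\psi^\dagger\partial_z\psi\rangle$;
- $\bar V_i(z)=\langle\psi^\dagger\psi\,V_i(\mathbf r-\mathbf b_i)\rangle$;
- $\rho_2(z,\mathbf r)$, the density of pairs with one atom at height $z$ and the other displaced from it by $\mathbf r$.

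The lateral kinetic energy is unchanged. Wherever the holding field acts, the atoms move rigidly with their lattice. A change of variables gives

$$\begin{aligned}W(t)={}&\frac{\hbar^2}{2m}\int dz\,\big[\langle(D\psi)^\dagger D\psi\rangle-\theta\big]+\frac12\int dz\,d^3r\,\rho_2\,\big[v(\mathbf r+\boldsymbol\tau\Delta)-v(\mathbf r)\big]\\&+\int dz\,\big\{[\chi(z+t_{2z})-\chi(z)]\,\bar V_2+[\chi(-z-t_{1z})-\chi(-z)]\,\bar V_1\big\},\end{aligned}\tag{A1}$$

where

$$D=J^{-1}\big(\partial_z-g'\,\boldsymbol\tau_\parallel\!\cdot\!\nabla_\parallel-J'/2J\big),\qquad\Delta=g(z+r_z)-g(z).$$

Since $|\boldsymbol\tau\Delta|\le|r_z|/2$, the decay bounds on $v$ hold, up to constants, at the shifted argument. Also $\int|\Delta|\,dz=|r_z|$. All the integrals, and their first two derivatives in $t$, therefore converge absolutely and uniformly.

Each of the three terms has second derivatives of order $1/w$ throughout $|\mathbf t_i|<w/8$:

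1. In the kinetic term, the second derivative of the integrand is $O(w^{-2})$ times the sum of the kinetic and number densities, by the Cauchy–Schwarz inequality. It is supported on an interval of length $w$.
2. In the pair term, $\int\Delta^2dz\le r_z^2\int g'^2dz\le2r_z^2/w$, and $\int r^2(1+r)^{-8}d^3r$ is finite.
3. In the field term, $\chi''=O(w^{-2})$ on an interval of length $w$.

With assumption (B), this proves $K\le C/w$.

When $M=\{0\}$ we may take $\hat t=(-\hat z/2,\hat z/2)$. Expanding Eq. (A1) and integrating by parts gives

$$\begin{aligned}\frac{d^2W}{ds^2}\Big|_{s=0}={}&\frac{\hbar^2}{m}\int dz\,\Big[3g'^2\theta+\frac{g''^2-3(g'^2)''}{4}\,\rho\Big]+\frac12\int dz\,d^3r\,\rho_2\,\Delta^2\,\partial_z^2v\\&+\frac14\int dz\,\big[\chi''(z)\,\bar V_2+\chi''(-z)\,\bar V_1\big].\end{aligned}\tag{A2}$$

It remains to verify Eq. (10). In the deformed state, $\int f(z/Z)\rho\,dz$ is replaced by $\int f(\Phi_z/Z)\rho\,dz$. For large $Z$, the cutoff varies only where the motion is rigid. The difference is

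$$t_{2z}\int_0^\infty f'(x)\rho(Zx)\,dx+t_{1z}\int_{-\infty}^0f'(x)\rho(Zx)\,dx+O(1/Z)\ \longrightarrow\ -ns.$$

The same calculation for $e(z)$ gives $-e_0s$. The energy density also changes by the integrand of Eq. (A1), which contributes $W(t)$ by dominated convergence. The deformed state has bounded densities and the same asymptotic means, so it is a boundary state.

### Surface compliance and omitted terms

Consider displacements $\mathbf u(z)e^{i\hat q\cdot\mathbf r}$ of unit wave number in the upper grain. Its compliance is

$$y_+(c)=\max_{\mathbf u}\Big\{2\,{\rm Re}\,u_z(0)-\int_0^\infty dz\,\big[\lambda^+_{ijkl}u^*_{ij}u_{kl}-mn\,c^2|\mathbf u|^2\big]\Big\},\tag{A3}$$

and $y_-$ is defined in the same way. The maximizer solves the elastic equations with unit normal load and no shear load. Rescaling lengths gives the factor $1/q$ at other wave numbers.

The integral is positive definite for $c$ below the Rayleigh velocity, and it decreases with $c$. Hence $y_\pm$ is positive and increasing there, with $y_\pm(c)=y_\pm(0)+O(c^2)$.

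On the mode (19), $\delta\mu\sim qs$ and $\varphi\sim\delta\mu/\omega$, so the leading terms of Eq. (15) are of order $qs^2$. The omitted surface-elastic terms are of order $q^2s^2$. So is the Galilean coupling $\dot{\mathbf u}\cdot\nabla\varphi$.

The boundary may also migrate by a distance $h$. For a stable flat boundary this costs an energy of order $q^2h^2$. The two grains have equal densities and pressures, so there is no term proportional to $h\,\delta\mu$ or to $h$ times a strain. The allowed couplings $\nabla h\,\nabla u$, $\delta\mu\,\nabla h$ and $\dot h\,\nabla\varphi$ are all of order $q^2hs$. Eliminating $h$ again contributes $q^2s^2$. None of these terms changes $\alpha$.
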